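# A linear-time solvable problem whose overlap gap fails with stretched-exponentially small probability

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Schramm showed that shortest path in a sparse random graph has the ensemble overlap gap property (OGP) with probability $1-O(\log\log n/\log n)$, although the problem is easy. Huang and Sellke then proposed that, algebraic exceptions aside, an OGP failing with probability $\pi$ should indicate running time $\pi^{-\Omega(1)}$.

We give a combinatorial counterexample. It is a reachability problem in sparse random graphs, and a greedy algorithm solves it to any fixed accuracy in linear time. Its ensemble OGP fails with probability $\exp(-\Omega(n^{1/5}\log n))$, uniformly over all correlations. It has superpolynomially many separated clusters and no feasibility constraints. Polynomials of degree $o(n^{2/5}\log n)$ solve it with probability $o(1)$.

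For shortest path itself, we strengthen the Li–Schramm theorem and show that its failure probability cannot be superpolynomially small.

## 1. Introduction

Let $G$ be a vector of independent random bits. A pair $(G,G')$ is *$\rho$-correlated* if $G'$ is obtained from $G$ by resampling each bit independently with probability $1-\rho$. An optimization problem has the *ensemble OGP* if near-optimal solutions of correlated instances are always either close or far apart, and are always far apart when the correlation is low. Properties of this kind rule out stable algorithms, and are widely used as evidence of hardness [GS17, Gam21, GJW24].

### 1.1 Previous results

Random XOR-SAT has an OGP but is solved by Gaussian elimination. Li and Schramm [LS25, Theorem 2.2] gave the first non-algebraic easy problem with an OGP. They proved that, for small $\varepsilon$, the $(1+\varepsilon)$-approximate shortest paths between two fixed vertices of $\mathbb G(n,C\log n/n)$ have the ensemble OGP with probability $1-O(\log\log n/\log n)$. They deduced that polynomials of constant degree fail with probability bounded away from zero.

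They asked [LS25, §1.2, Question 3] whether the OGP's wrong prediction can be attributed to one of three features of shortest path:

1. it has only polynomially many near-optimal solutions;
2. its OGP has a large failure probability;
3. its solutions must satisfy a hard constraint.

Huang and Sellke [HS25] developed a method that turns an OGP with failure probability $\pi$ into hardness for polynomials of degree $o(\log(1/\pi))$. They proposed the rule of thumb that such a problem may require time $\pi^{-\Omega(1)}$, noting algebraic algorithms as an exception. They suggested "OGP with probability $1-N^{-\omega(1)}$" as a tentative answer to the question of Li and Schramm.

Koehler and Shin [KS26] showed that the OGP disappears when shortest paths are replaced by shortest-path trees. Counterexamples to related heuristics are known for sampling [MS25] and for hypothesis testing [JV26, Mao26]. I know of no earlier non-algebraic easy optimization problem whose ensemble OGP fails with superpolynomially small probability.

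### 1.2 The problem

Throughout, logarithms are natural and
$$k=\lfloor n^{1/5}\rfloor,\qquad L=\log n,\qquad \Lambda=kL,\qquad M=k^2L/2 .$$
Note that $M^2=o(n)$.

Take layers $V_0,\dots,V_k$ of $n$ vertices each, and a source $o\in V_0$. For every $j\in[k]$, every $(u,v)\in V_{j-1}\times V_j$ and every colour $c\in[n]$, include a directed edge $uv$ of colour $c$ independently with probability $1/n$. The instance $G$ consists of these $kn^3$ bits.

For a word $w\in[n]^j$, let $S_G(w)\subseteq V_j$ be the set of endpoints of paths from $o$ with colour sequence $w$.

**Multicast problem.** Choose a word $w\in[n]^k$ and a set of receivers $X\subseteq V_k$ to maximize
$$H_G(w,X)=|X\cap S_G(w)|-|X\setminus S_G(w)|=|S_G(w)|-|X\triangle S_G(w)| .$$

The optimum is $\mathrm{OPT}=\max_w|S_G(w)|$, the largest number of vertices reachable with a single colour sequence.

**Greedy algorithm.** For $j=1,\dots,k$, choose $w_j$ to maximize $|S_G(w_1\cdots w_j)|$. Output $(w,S_G(w))$.

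This algorithm only forms neighbourhoods and compares their sizes. It runs in time linear in the input.

We identify $(w,X)$ with a vector $z\in\{0,1\}^{kn+n}$, consisting of the indicator vector of each letter followed by the indicator vector of $X$. Put
$$\mathrm{Sol}_\varepsilon(G)=\{z:H_G(z)\ge(1-\varepsilon)M\},\qquad \operatorname{dist}(z,z')=\frac{\|z-z'\|^2}{2M}.$$
Thus $\operatorname{dist}$ is Hamming distance, normalized so that disjoint sets of size $M$ are at distance $1$.

### 1.3 New results

**Theorem 1.** Fix $0<\varepsilon\le10^{-4}$ and put $\pi=e^{-\varepsilon\Lambda/2}$. For all $n\ge n_0(\varepsilon)$, each of the following statements holds with probability at least $1-\pi$.

* **(a) The problem is easy.** We have $\mathrm{OPT}\le(1+2\varepsilon)M$, and the greedy output lies in $\mathrm{Sol}_\varepsilon(G)$.
* **(b) Overlap gap.** For any given $\rho\in[0,1]$ and $\rho$-correlated $(G,G')$, all $z\in\mathrm{Sol}_\varepsilon(G)$ and $z'\in\mathrm{Sol}_\varepsilon(G')$ satisfy
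$$\operatorname{dist}(z,z')\le800\varepsilon\qquad\text{or}\qquad\operatorname{dist}(z,z')\ge1-20\varepsilon .$$
* **(c) Chaos.** For any given $\rho\le1-1/k$, only the second alternative in (b) occurs.
* **(d) Many clusters.** $\mathrm{Sol}_\varepsilon(G)$ contains at least $e^{\varepsilon\Lambda/20}$ points at pairwise distance at least $1-20\varepsilon$.

The correlation $\rho$ may depend on $n$ and may equal $1$.

**Theorem 2.** Fix $0<\varepsilon\le10^{-4}$. Let $f(G)\in\mathbb R^{kn+n}$ be a possibly randomized polynomial of degree $o(n^{2/5}\log n)$ with $\mathbb E\|f\|^2=O(M)$. The probability that $f(G)$ lies within Euclidean distance $\frac23\sqrt M$ of $\mathrm{Sol}_\varepsilon(G)$ is $o(1)$.

| | Shortest path [LS25] | Multicast |
|---|---|---|
| OGP failure probability | $O(\log\log n/\log n)$ | $\exp(-\Omega(n^{1/5}\log n))$ |
| Separated near-optimal solutions | polynomially many | $\exp(\Omega(n^{1/5}\log n))$ |
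| Feasibility constraint | must be a path | every $(w,X)$ is allowed |
| Degree ruled out | $O(1)$ | $o(n^{2/5}\log n)$ |
| Success probability ruled out | close to $1$ | every positive constant |

Thus an easy problem with the OGP can lack all three features listed by Li and Schramm. The Huang–Sellke rule predicts running time $n^{\Omega(k)}$ here, a power of the cost of exhaustive search over words. The true running time is linear.

One may also eliminate $w$. The function $X\mapsto\max_wH_G(w,X)$ is $1$-Lipschitz on the whole cube $\{0,1\}^n$, and the same proof gives Theorem 1 for it.

Our last result strengthens the Li–Schramm theorem in its original model. Part (c) explains why a different problem is needed for Theorem 1. Let $G\sim\mathbb G(n,d/n)$ with $d=C\log n$ and $C>1$ fixed. Put $\ell_*=\log n/\log d$, and let $\mathcal P_\varepsilon(G)$ be the set of paths from vertex $1$ to vertex $2$ with at most $(1+\varepsilon)\ell_*$ edges. Paths are identified with their edge sets, or with the indicator vectors of those sets.

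**Theorem 3.** Fix any $0<\varepsilon<1$ and $0<\delta<1-\varepsilon$.

* **(a)** For every $\rho$, with probability $1-n^{-\delta+o(1)}$, all distinct $P\in\mathcal P_\varepsilon(G)$ and $P'\in\mathcal P_\varepsilon(G')$ satisfy
$$\frac{|P\cap P'|}{\sqrt{|P||P'|}}\le\frac{2\varepsilon+\delta}{1+\varepsilon}<1,\qquad |P\triangle P'|\ge2(1-\varepsilon-\delta)\ell_* .$$
If $\rho\le1/d$, then $\mathcal P_\varepsilon(G)\cap\mathcal P_\varepsilon(G')=\emptyset$ with probability $1-n^{-1+o(1)}$.
* **(b)** Fix $\eta<1/2$. A polynomial $f$ of degree $o(\ell_*)$ with $\mathbb E\|f\|^2=O(\ell_*)$ lies within distance $\eta\sqrt{2(1-\varepsilon)\ell_*}$ of $\mathcal P_\varepsilon(G)$ with probability $o(1)$.
* **(c)** Fix $0<a<b<1$. For large $n$, with probability at least $n^{-3}$, two paths $P,P'\in\mathcal P_\varepsilon(G)$ have $|P\cap P'|/\sqrt{|P||P'|}\in(a,b)$.

**Scope.** The multicast problem was designed for this purpose, and the greedy guarantee is an approximation guarantee on random instances. As with shortest path [KS26], the OGP depends on how solutions are represented. Our distance is dominated by $X$, and no gap is claimed for the words alone. By Theorem 1(c), solutions do not survive noise of constant rate, so we do not address versions of the rule restricted to noise-robust objectives. The theorems of [HS25] are unaffected, and we use their method to prove Theorems 2 and 3(b).

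### 1.4 Idea of the proof

For a fixed word, the reached sets evolve like a critical branching process. Taking the best of $n$ colours raises the square root of the population by about $\sqrt{L/2}$ per layer, and no word does better overall. This resembles the success of greedy search on branching random walks (compare [ABM20]).

Changing one letter re-randomizes all later sets, which separates the clusters. Noise changes $S_G(w)$ gradually, but $w$ stops being near-optimal before $S_G(w)$ has moved far. We prove both statements with one exponential-moment inequality for pairs of words.

In all proofs, $n$ is sufficiently large in terms of the fixed constants.

## 2. One instance

We use the classical fractional-linear bound for critical branching processes:
$$e^{2/U}-1\le\frac{2}{U-1}\qquad(U>1).\tag{1}$$
It follows by comparing power series, since $i!\ge2^{i-1}$.

Given a set of size $s$ in one layer, the size $Y_s$ of its out-neighbourhood in a fixed colour has law $\mathrm{Bin}(n,p_s)$, where
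$$p_s=1-(1-1/n)^s,\qquad s(1-s/n)\le np_s\le s .$$

### 2.1 Upper bound

For $0\le j\le k$, define
$$Z_j(G)=\sum_{w\in[n]^j}\exp\Big(\frac{2|S_G(w)|}{j+1}\Big).$$
Let $\mathcal E(G)$ be the event that $Z_j(G)\le n^je^{\varepsilon\Lambda}$ for all $0\le j\le k$.

**Lemma 4.** The event $\mathcal E(G)$ fails with probability at most $e^2(k+1)e^{-\varepsilon\Lambda}$. On $\mathcal E(G)$, every word $w$ of length at most $k$ satisfies $|S_G(w)|\le(1+2\varepsilon)M$.

*Proof.* By (1),
$$\mathbb Ee^{2Y_s/U}\le\exp\big(s(e^{2/U}-1)\big)\le e^{2s/(U-1)}.$$
Apply this $j$ times, working backwards through the layers from $U=j+1$. Each term of $Z_j$ then has expectation at most $e^2$. Markov's inequality and a union bound give the probability estimate.

On $\mathcal E(G)$, a word of length $j$ satisfies
$$|S_G(w)|\le\tfrac{j+1}{2}(jL+\varepsilon\Lambda)\le(1+1/k)(1+\varepsilon)M\le(1+2\varepsilon)M.\qquad\square$$

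### 2.2 The greedy algorithm

**Lemma 5.** For integers $1\le s\le2M$ and reals $0\le x\le\sqrt{2L}$,
$$\Pr[Y_s\ge s+x\sqrt s]\ge\tfrac16e^{-(x+3)^2/2}.$$

*Proof.* Since $M^2=o(n)$, every integer $0\le y\le4M$ satisfies
$$\Pr[Y_s=y]\ge\frac{s^y}{y!}\Big(1-\frac sn\Big)^y\Big(1-\frac yn\Big)^y\Big(1-\frac1n\Big)^{sn}\ge\frac12\cdot\frac{e^{-s}s^y}{y!}.$$
Write $y=s+h$ with $h\ge0$. We have $s!\le e\sqrt s\,(s/e)^s$ and $\prod_{i\le h}(1+i/s)\le e^{h(h+1)/(2s)}$. So the right side is at least
$$\frac1{2e\sqrt s}\,e^{-h(h+1)/(2s)}.$$
Sum this over the $\lceil\sqrt s\rceil$ consecutive integers $h$ starting at $\lceil x\sqrt s\rceil$. Each of them has $h+1\le(x+3)\sqrt s$ and $s+h\le4M$. $\square$

**Lemma 6.** With probability $1-o(\pi)$, the following hold.

* The greedy word $w$ satisfies $|S_G(w)|\ge(1-\varepsilon)M$.
* At least $e^{\varepsilon\Lambda/20}$ words of length $k$ satisfy the same bound and share their first $\lceil3k/4\rceil$ letters.

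*Proof.* Put $\delta=\varepsilon/8$ and $x=(1-\delta)\sqrt{2L}$. We work on $\mathcal E(G)$ and two further events.

*First event.* Every word $w$ of length less than $k$ with $1\le|S_G(w)|\le2M$ has at least $\sqrt n$ colours $c$ with $|S_G(wc)|\ge|S_G(w)|$.

Conditionally on $S_G(w)$, the colours are independent. Each qualifies with probability at least $1/600$, by Lemma 5 with its parameter equal to zero. The Chernoff bound and a union bound show that this event fails with probability at most $n^ke^{-\Omega(n)}=o(\pi)$.

*Second event.* Let $s_j$ be the size of the greedy set in layer $j$. Call step $j$ *bad* if $1\le s_{j-1}\le2M$ and $s_j<s_{j-1}+x\sqrt{s_{j-1}}$. The event is that fewer than $\delta k$ steps are bad.

By Lemma 5, each colour gives the required increase with probability at least $n^{-(1-\delta)^2-o(1)}\ge n^{-1+\delta}$. Conditionally on the earlier layers, a step is therefore bad with probability at most $e^{-n^\delta}$. So this event fails with probability at most $2^ke^{-\delta kn^\delta}=o(\pi)$.

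On all three events, the sequence $s_j$ is nondecreasing and stays in $[1,2M]$. Every step that is not bad increases it by at least $1$. Once $s_{j-1}\ge L^2$, such a step gives $\sqrt{s_j}-\sqrt{s_{j-1}}\ge(1-o(1))x/2$. For $j_0=\lceil(1-\delta)k\rceil$, it follows that
$$\sqrt{s_{j_0}}\ge\big((1-2\delta)k-L^2-1\big)(1-o(1))\frac x2\ge(1-4\delta)\sqrt M .$$
Hence $s_k\ge s_{j_0}\ge(1-\varepsilon)M$.

By the first event, the first $j_0$ greedy letters have at least $n^{(k-j_0)/2}\ge e^{\varepsilon\Lambda/20}$ extensions to length $k$ along which the size never decreases. $\square$

Lemmas 4 and 6 prove Theorem 1(a).

## 3. Two correlated instances

Fix $\rho\in[0,1]$ and a $\rho$-correlated pair $(G,G')$. Every estimate in this section is uniform in $\rho$. For sets $S,S'$, define
$$\Phi_{U,B}(S,S')=\exp\Big(\frac{2|S\cap S'|}{U}+\frac{|S\triangle S'|}{B}\Big).$$
In particular, $\Phi_{B,B}(S,S')=e^{(|S|+|S'|)/B}$.

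### 3.1 One layer

**Lemma 7.** Fix colours $c,c'$ and sets $S,S'\subseteq V_{j-1}$ of size at most $2M$. Let $R$ be the colour-$c$ out-neighbourhood of $S$ in $G$, and let $R'$ be the colour-$c'$ out-neighbourhood of $S'$ in $G'$. Put $\sigma=\rho$ if $c=c'$, and $\sigma=0$ otherwise. For $U,B\ge2$,
$$\mathbb E\,\Phi_{U,B}(R,R')\le e\,\Phi_{U^*,B^*}(S,S'),$$
where
$$B^*=B-\frac12,\qquad\frac1{U^*}=\frac{\sigma}{U-1}+\frac{1-\sigma}{B^*}.$$

*Proof.* Write $I=|S\cap S'|$ and $\Delta=|S\triangle S'|$, and fix $v\in V_j$.

Consider the edge $uv$ of colour $c$ in $G$ and the edge $uv$ of colour $c'$ in $G'$. Both are present with probability $\sigma/n+(1-\sigma)/n^2$. A specified one is present and the other absent with probability at most $(1-\sigma)/n$. Edges with different tails are independent. Union bounds therefore give
$$n\Pr[v\in R\cap R']\le\sigma I+\frac{4M^2}{n},\qquad n\Pr[v\in R\triangle R']\le\Delta+2(1-\sigma)I .$$
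Different vertices $v$ are independent. Using $1+a\le e^a$ and then (1),
$$\begin{aligned}\log\mathbb E\,\Phi_{U,B}(R,R')&\le(e^{2/U}-1)\Big(\sigma I+\frac{4M^2}n\Big)+(e^{1/B}-1)\big(\Delta+2(1-\sigma)I\big)\\&\le\frac{2\sigma I}{U-1}+\frac{8M^2}{n}+\frac{\Delta+2(1-\sigma)I}{B^*}.\end{aligned}$$
Since $8M^2/n\le1$, this is at most $1+2I/U^*+\Delta/B^*$. $\square$

### 3.2 All pairs of words

Given $(U_0,B_0)$, consider the recursion
$$B_{i+1}=B_i-\frac12,\qquad\frac1{U_{i+1}}=\frac{\rho}{U_i-1}+\frac{1-\rho}{B_{i+1}}.\tag{2}$$
For $0\le\ell\le k$, call $(U_0,B_0)$ *$\ell$-admissible* if $B_0\ge k/2+2$ and $U_0,\dots,U_\ell\ge2$. The first condition ensures that $B_i\ge2$ for all $i\le k$.

For $w,w'\in[n]^k$, let $\ell(w,w')$ be the length of their longest common suffix.

**Lemma 8.** Fix $\ell$ and an $\ell$-admissible pair $(U_0,B_0)$. Outside an event of probability at most $e^{-\varepsilon\Lambda}$, the following holds. If $\mathcal E(G)$ and $\mathcal E(G')$ occur, then all $w,w'$ with $\ell(w,w')=\ell$ satisfy
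$$\frac{2|S_G(w)\cap S_{G'}(w')|}{U_0}+\frac{|S_G(w)\triangle S_{G'}(w')|}{B_0}\le(2k-\ell)L+4\varepsilon\Lambda .\tag{3}$$

*Proof.* For a pair $(w,w')$, write $S_i=S_G(w_1\cdots w_i)$ and $S_i'=S_{G'}(w'_1\cdots w'_i)$. Let $\chi$ be the indicator that all these sets have size at most $2M$. Define
$$W=\sum_{(w,w'):\ \ell(w,w')=\ell}\chi\,\Phi_{U_0,B_0}(S_k,S_k').$$
Let $\mathcal F_i$ be generated by the edges of both graphs between the layers $V_0,\dots,V_i$.

First suppose $\ell<k$, and put $j=k-\ell$. Then $w_j\ne w_j'$, and all later letters agree. Apply Lemma 7 at layers $k,k-1,\dots,j+1$ with $\sigma=\rho$, and then at layer $j$ with $\sigma=0$. The factor $\chi$ supplies the size hypothesis at each step. We obtain
$$\mathbb E\big[\chi\,\Phi_{U_0,B_0}(S_k,S_k')\mid\mathcal F_{j-1}\big]\le e^{\ell+1}\exp\Big(\frac{|S_{j-1}|+|S'_{j-1}|}{B_\ell-1/2}\Big).$$
Admissibility gives $B_\ell-1/2\ge j/2$. Summing over the two prefixes, the two letters at position $j$, and the common suffix gives
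$$\mathbb E[W\mid\mathcal F_{j-1}]\le e^{k}n^{\ell+2}Z_{j-1}(G)Z_{j-1}(G').$$
By the conditional Markov inequality, $W$ exceeds $e^{\varepsilon\Lambda}$ times the right side with probability at most $e^{-\varepsilon\Lambda}$. Otherwise, on $\mathcal E(G)\cap\mathcal E(G')$,
$$W\le e^{k+3\varepsilon\Lambda}\,n^{\ell+2+2(j-1)}\le n^{2k-\ell}e^{4\varepsilon\Lambda}.$$

If $\ell=k$, then $k$ applications of Lemma 7 give $\mathbb EW\le n^ke^ke^{2/U_k}\le n^ke^{k+1}$. Markov's inequality yields the same bound on $W$.

On $\mathcal E(G)\cap\mathcal E(G')$, every $\chi$ equals $1$ by Lemma 4. Bounding each summand by $W$ proves (3). $\square$

### 3.3 Choosing the weights

Inequality (3) is strongest when $U_0$ and $B_0$ are small. Part (ii) below says that, for long common suffixes, $B_0$ can be a constant factor smaller than $\ell$ at every correlation. This produces the gap. When $1-\rho\ge1/k$, the same is true of $U_0$, which produces chaos.

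**Lemma 9.** Put $t=1-\rho$ and $\tau=\min(1,tk)$. The following pairs are $\ell$-admissible.

* **(i)** For every $0\le\ell\le k$: $\ U_0=\ell+2$ and $B_0=\max(\ell,k/2)+2$.
* **(ii)** For $0.9k\le\ell\le k$: $\ U_0=(1-\tau/1000)\ell+2$ and $B_0=0.99\ell+2$.

*Proof.* In both cases $B_0\ge k/2+2$. Whenever $U_i>1$, recursion (2) can be written as
$$U_{i+1}=(1-\lambda_i)(U_i-1)+\lambda_iB_{i+1},\qquad\lambda_i=\frac{t(U_i-1)}{\rho B_{i+1}+t(U_i-1)}\in[0,1].$$
Set $\xi_i=U_i-(\ell+2-i)$ and $g_i=B_i-(\ell+2-i)$. Then $g_i$ is increasing in $i$, and
$$\xi_{i+1}=(1-\lambda_i)\xi_i+\lambda_ig_{i+1}.\tag{4}$$
For $i\le\ell$, the inequality $\xi_i\ge0$ implies $U_i\ge2$.

(i) Here $\xi_0=0$ and $g_i\ge0$. By (4), $\xi_i\ge0$ for all $i\le\ell$.

(ii) Here $\xi_0=-\tau\ell/1000$ and $g_i=i/2-\ell/100$. If $t=0$, then $\xi_i=0$ for all $i\le\ell$. So assume $t>0$, and put $T=\lfloor\ell/4\rfloor$.

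By (4) and induction, $\xi_i\ge-\ell/100$ and $U_i\ge0.74\ell+2$ for all $i\le T$. We claim that $\xi_i\ge0$ for some $i\le T$.

Suppose not. For $i<T$, both $U_i-1$ and $B_{i+1}$ then lie in $[0.74\ell,\ell+2]$. Their ratio lies in $[1/2,2]$, so $t/2\le\lambda_i\le2t$. Consequently
$$\xi_{i+1}-\xi_i=\lambda_i(g_{i+1}-\xi_i)\ge\lambda_ig_{i+1}\ge t\Big(\frac{i+1}{4}-\frac{\ell}{50}\Big).$$
Sum over $i<T$, and use $T\ge\ell/5$, $T+1\ge\ell/4$ and $t\ell\ge0.9\tau$:
$$\xi_T-\xi_0\ge tT\Big(\frac{T+1}{8}-\frac{\ell}{50}\Big)\ge\frac{t\ell^2}{500}>\frac{\tau\ell}{1000}.$$
Thus $\xi_T>0$, a contradiction. This proves the claim.

Let $i_*\le T$ be the first index with $\xi_{i_*}\ge0$. Then $i_*\ge1$ and $\xi_{i_*-1}<0$, so (4) forces $g_{i_*}\ge0$. Since $g$ is increasing, (4) gives $\xi_i\ge0$ for all $i_*\le i\le\ell$. Together with the bound for $i\le T$, this gives $U_i\ge2$ for all $i\le\ell$. $\square$

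## 4. Proof of Theorem 1

For each $\ell$, apply Lemma 8. Use the weights of Lemma 9(i) if $\ell<0.9k$, and those of Lemma 9(ii) otherwise. With probability at least
$$1-(2e^2+1)(k+1)e^{-\varepsilon\Lambda}=1-o(\pi),$$
both $\mathcal E(G)$ and $\mathcal E(G')$ occur and (3) holds for every pair of words. We work on this event.

Let $z=(w,X)\in\mathrm{Sol}_\varepsilon(G)$ and $z'=(w',X')\in\mathrm{Sol}_\varepsilon(G')$. Write $S=S_G(w)$ and $S'=S_{G'}(w')$, and put
$$\alpha=\frac{|S\cap S'|}{M},\qquad\beta=\frac{|S\triangle S'|}{2M},\qquad y=\frac{\ell(w,w')}{k}.$$
The definition of $H$ and Lemma 4 give $|S|,|S'|\ge(1-\varepsilon)M$ and $|X\triangle S|,|X'\triangle S'|\le3\varepsilon M$. The words contribute at most $k/M\le\varepsilon$ to the distance. Hence
$$\alpha+\beta=\frac{|S|+|S'|}{2M}\ge1-\varepsilon,\qquad|\operatorname{dist}(z,z')-\beta|\le4\varepsilon.\tag{5}$$
Dividing (3) by $\Lambda$ and using $2M=k\Lambda$ gives
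$$\frac{k}{U_0}\,\alpha+\frac{k}{B_0}\,\beta\le2-y+4\varepsilon.\tag{6}$$
We may assume $2/k\le\varepsilon$. There are three cases.

**Case 1: $y\le1/4$.** Here $k/U_0\ge3$ and $k/B_0\ge2-4\varepsilon$. By (5), the left side of (6) is at least
$$\alpha+(2-4\varepsilon)(\alpha+\beta)\ge\alpha+2-6\varepsilon.$$
So $\alpha\le10\varepsilon$ and $\beta\ge1-11\varepsilon$. Therefore $\operatorname{dist}(z,z')\ge1-15\varepsilon$.

**Case 2: $1/4<y<0.9$.** Put $\bar y=\max(y,1/2)$. Both $U_0/k$ and $B_0/k$ are at most $\bar y+\varepsilon$. On this range $\bar y(2-y)\le0.99$. So (5) and (6) give
$$1-\varepsilon\le(\bar y+\varepsilon)(2-y+4\varepsilon)\le0.99+6\varepsilon.$$
This is false, so the case does not occur.

**Case 3: $y\ge0.9$.** Using $1/(1-a)\ge1+a$ for $a<1$, we have
$$\frac{yk}{U_0}\ge1+\frac{\tau}{1000}-2\varepsilon,\qquad\frac{yk}{B_0}\ge1+\frac1{100}-2\varepsilon.$$
Multiply (6) by $y$, and use $y(2-y)\le1$ and $(1-2\varepsilon)(\alpha+\beta)\ge1-3\varepsilon$. This gives
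$$\frac{\tau\alpha}{1000}+\frac{\beta}{100}\le7\varepsilon.\tag{7}$$
Therefore $\beta\le700\varepsilon$ and $\operatorname{dist}(z,z')\le704\varepsilon$.

The three cases prove (b).

If $\rho\le1-1/k$, then $\tau=1$. In that case (5) and (7) imply $(1-\varepsilon)/1000\le7\varepsilon$, which is false for $\varepsilon\le10^{-4}$. Only Case 1 remains, which proves (c).

For (d), take $\rho=1$ and the solutions $(w,S_G(w))$ supplied by Lemma 6. Any two of these words differ somewhere in their last $\lfloor k/4\rfloor$ letters, so Case 1 applies to them. Part (a) was proved in Section 2. $\square$

The gap also holds simultaneously along the whole interpolation path, which is the form of the ensemble OGP used in [Gam21].

**Corollary 10.** Resample the $N=kn^3$ input bits one at a time in a uniformly random order, obtaining $G_0,\dots,G_N$. With probability at least $1-2(N+1)^3\pi=1-e^{-\Omega(\Lambda)}$, conclusion (b) holds for all pairs $(G_i,G_j)$, and conclusion (c) holds whenever $|i-j|\ge N/k$.

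*Proof.* For $i\le j$, the pair $(G_i,G_j)$ has the law of a $\rho$-correlated pair with $1-\rho=(j-i)/N$, conditioned on exactly $j-i$ bits being resampled. This number is a mode of the relevant binomial distribution, so the conditioning event has probability at least $1/(N+1)$. Take a union bound over the pairs. $\square$

## 5. Low-degree hardness

The next lemma is a version of the positive-correlation argument of Huang and Sellke [HS25]. We include a proof in order to track the decorrelation time $t_0$.

**Lemma 11.** Let $G$ be a vector of independent bits, and let $\mathrm{Sol}(G)$ be a set of $0/1$ vectors. Let $0\le2a<b$, $t_0>0$ and $\pi\in(0,1)$. Assume the following for $\rho$-correlated instances.

* For every $\rho$, with probability at least $1-\pi$, no pair in $\mathrm{Sol}(G)\times\mathrm{Sol}(G')$ has Hamming distance in $(a,b)$.
* For every $\rho\le e^{-t_0}$, with probability at least $1-\pi$, no such pair has Hamming distance less than $b$.

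Let $f(G,\omega)$ have degree at most $D\ge1$ in $G$, where $\omega$ is an independent seed, and suppose $\mathbb E\|f\|^2\le Kb$ with $K>0$. Let $0\le\eta<1/2$ and $\kappa=1-2\eta$. If $f$ lies within Euclidean distance $\eta\sqrt b$ of $\mathrm{Sol}(G)$ with probability $p>0$, then
$$\log\frac1\pi\le2\Big(1+\frac{8DKt_0}{\kappa^2p^2}\Big)\log\frac2p .$$

*Proof.* Put $h=\kappa^2p^2/(4DK)$. Let $G_0,G_1,\dots$ be the stationary Markov chain whose consecutive states are $e^{-h}$-correlated. Use one seed $\omega$ throughout, and write $f_i=f(G_i,\omega)$. The chain $(G_i,\omega)$ is reversible.

Say that $f_i$ *succeeds* if it is within $\eta\sqrt b$ of $\mathrm{Sol}(G_i)$. Call the step from $i$ to $i+1$ *good* if $f_i$ and $f_{i+1}$ both succeed and $\|f_i-f_{i+1}\|<\kappa\sqrt b$.

The resampling operator has eigenvalue $e^{-hr}$ on the degree-$r$ part of the Fourier expansion. Two consequences follow. First, $f_0$ and $f_1$ both succeed with probability at least $p^2$. Second,
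$$\mathbb E\|f_0-f_1\|^2\le2(1-e^{-hD})Kb\le\kappa^2p^2b/2 .$$
By Markov's inequality, a step is good with probability at least $p^2/2$.

Let $\gamma_T$ be the probability that the first $T$ steps are good. Given $(G_T,\omega)$, the events that the preceding $T$ steps are good and that the following $T$ steps are good are independent. By reversibility they have the same conditional probability. Jensen's inequality gives $\gamma_{2T}\ge\gamma_T^2$. Hence $\gamma_T\ge(p^2/2)^T$ whenever $T$ is a power of two.

Take the least $T\in\{1,2,4,\dots\}$ with $Th\ge t_0$, so that $T\le1+2t_0/h$. Suppose the first $T$ steps are good, and choose $z_i\in\mathrm{Sol}(G_i)$ within $\eta\sqrt b$ of $f_i$. The triangle inequality gives $\|z_i-z_{i+1}\|^2<b$.

Outside an event of probability at most $2T\pi$, the first hypothesis holds for all the pairs $(G_i,G_{i+1})$ and $(G_0,G_i)$, and the second holds for $(G_0,G_T)$. In that case consecutive $z_i$ are at Hamming distance at most $a$. Since $2a<b$, induction shows that every $z_i$ is within Hamming distance $a$ of $z_0$. For $i=T$ this contradicts the second hypothesis.

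Therefore $(p^2/2)^T\le2T\pi\le2^T\pi$. Taking logarithms finishes the proof. $\square$

**Proof of Theorem 2.** By Theorem 1, Lemma 11 applies with
$$a=1600\varepsilon M,\qquad b=2(1-20\varepsilon)M,\qquad t_0=2/k,\qquad\pi=e^{-\varepsilon\Lambda/2}.$$
Take $K=O(1)$ and $\eta=0.48$, so that $\eta\sqrt b\ge\frac23\sqrt M$. If $p$ were bounded away from zero along a subsequence, the lemma would give $\Lambda=O(1+D/k)$ along it. This contradicts $D=o(n^{2/5}\log n)=o(k\Lambda)$. $\square$

## 6. Shortest path: proof of Theorem 3

**(a)** We refine the first-moment argument of [LS25]. Put $q=d/n$ and $h=\lceil2\ell_*\rceil$.

Fix a path $P$ from $1$ to $2$ with $m\le h$ edges. There are at most $n^{m-1}$ choices. Let $P'\ne P$ be another such path with at most $h$ edges, of which $m_1$ lie outside $P$.

Cut $P'$ at its visits to the vertices of $P$. Each piece is either an edge of $P$ or an *excursion*, which has no edge and no interior vertex in $P$. There are $r\ge1$ excursions, with $m_1-r$ interior vertices in total. The ordered list of excursions determines $P'$, because the remaining portions of $P'$ are subpaths of $P$ with prescribed endpoints. Choosing the endpoints, length and interior vertices of each excursion gives at most $(h+1)^{3r}n^{m_1-r}$ possibilities.

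For every $\rho$, the probability that $P\subseteq G$ and $P'\setminus P\subseteq G'$ is $q^{m+m_1}$. So the expected number of pairs with parameters $m,m_1$ is at most
$$\frac{d^{m+m_1}}{n}\sum_{r\ge1}\Big(\frac{(h+1)^3}{n}\Big)^r\le\frac{2(h+1)^3d^{m+m_1}}{n^2}.$$
Put $A=(2-\delta)\ell_*$ and sum over $m+m_1\le A$. With probability $1-n^{-\delta+o(1)}$, all distinct $P\in\mathcal P_\varepsilon(G)$ and $P'\in\mathcal P_\varepsilon(G')$ have $|P\cup P'|>A$.

Write $m=|P|$ and $m'=|P'|$. On this event,
$$|P\triangle P'|\ge2A-m-m',\qquad\frac{|P\cap P'|}{\sqrt{mm'}}\le\frac{m+m'-A}{\sqrt{mm'}}.$$
The last expression is increasing in each of $m,m'$ on $(0,A]$. Substituting $m,m'\le(1+\varepsilon)\ell_*<A$ gives both stated bounds.

If $\rho\le1/d$, the expected number of paths of length $m\le h$ common to both graphs is at most
$$n^{m-1}\big(q(\rho+q)\big)^m\le(1+dq)^m/n\le2/n.$$
Summing over $m$ proves the last assertion.

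**(b)** The statement does not involve $\delta$, so we may take $\delta$ small enough that $\eta\sqrt{1-\varepsilon}<\frac12\sqrt{1-\varepsilon-\delta}$. By (a), Lemma 11 applies with
$$a=0,\qquad b=2(1-\varepsilon-\delta)\ell_*,\qquad t_0=\log d,\qquad\pi=n^{-\delta/2}.$$
A success probability bounded away from zero would force $\log n=O(1+D\log d)$. This contradicts $D=o(\ell_*)$.

**(c)** With probability $1-o(1)$, the distance from $1$ to $2$ is $m=(1+o(1))\ell_*$ [LS25, Lemma 2.1]. For each such graph, choose a shortest path $v_0\cdots v_m$ and an index $i\le m-2$ with $i/\sqrt{(i+1)m}\in(a,b)$. Such an index exists because $m\to\infty$.

The edge $v_iv_m$ is absent, since the path is shortest. After adding it, the original path and $v_0\cdots v_iv_m$ both belong to $\mathcal P_\varepsilon$, and their normalized overlap is $i/\sqrt{(i+1)m}$.

This map on graphs is at most $\binom n2$-to-one, and it multiplies the probability of a graph by $q/(1-q)\ge1/n$. Its domain has probability at least $1/2$, so its image has probability at least $n^{-3}$. $\square$
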